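\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\s}{{\rm S}}
\newcommand{\rr}{{\rm R}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak M}}
\newcommand{\hN}{\widehat N}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Resonance Widths in Open Quantum Systems\\ for All Level Spacings and Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
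\maketitle

\begin{abstract}
An $N$-level system with level spacing $\sigma$ interacts, with strength $\lambda$, with an Ohmic thermal Bose field. Merkli and Song expanded the dynamics in resonances for small $\lambda$ and for $\sigma$ below an unspecified threshold $\sigma_0(\lambda)$. For a positive spectral density we prove the expansion, with uniform constants, on any bounded range of $\sigma$ and $\lambda$ and without non-degeneracy assumptions. The relaxation time has the exact order $1/\lambda^2+\lambda^2/\sigma^2$. More generally, uniformly in the system Hamiltonian and the coupling operator, each resonance width is comparable to the imaginary part of an eigenvalue of a matrix built from equilibrium expectations. This matrix determines the relaxation time up to constants independent of $N$.
\end{abstract}

\section{Introduction and main results}

An $N$-level system in contact with an infinitely extended Bose gas at temperature $1/\beta$ is expected to thermalize. The rates of this process are the imaginary parts, or widths, of complex resonance energies. We determine their size for the formal Hamiltonian
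$$
\sigma H_\s+H_\rr+\lambda G\otimes\Phi(g),
$$
where $H_\s$ and $G$ are self-adjoint $N\times N$ matrices.

The spectral approach to this problem goes back to \cite{JP,BFS}, and it has grown into a detailed description of the dynamics \cite{DJ,MSB,M1,M2}. These works concern \emph{isolated resonances}: $\sigma$ is fixed and $\lambda$ is small depending on $\sigma$. Merkli and Song \cite[Theorem 1.1]{MS} treated the opposite case of \emph{overlapping resonances}. They found the two time-scales $1/\lambda^2$ and $\lambda^2/\sigma^2$ for $|\lambda|<\lambda_0$ and $\sigma<\sigma_0(\lambda)$, with no estimate of $\sigma_0(\lambda)$. Their theorem requires that $G$ have simple spectrum, that the non-zero resonances at $\sigma=0$ be distinct, and that $H_\s$ have no vanishing off-diagonal entry in the eigenbasis of $G$. A three-level system with two close levels is analyzed in \cite{MSoB}. For $N=2$, any fixed coupling is allowed in \cite{KMS,KM}, provided the tunneling is small enough depending on the coupling. The expansion of \cite{KM} has a remainder $O(1/t)$.

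In the present paper neither parameter has to be small, and no relation between them is imposed. We bound the widths from above and from below, uniformly in the parameters.

\medskip

We use the model of \cite{MS}. Throughout,
$$
\|H_\s\|,\|G\|\le1,\qquad 0\le\sigma\le R,\qquad|\lambda|\le R,\qquad H=\sigma H_\s,\qquad Q=\lambda G.
$$
The Hilbert space is $\cH=\cK\otimes\cF$. Here $\cK$ is the space of $N\times N$ matrices with scalar product $N^{-1}{\rm Tr}\,X^*Y$, and $\cF$ is the symmetric Fock space over $\fh=L^2(\R\times S^2,\dd u\,\dd\vartheta)$, with vacuum $\Omega_\rr$. Left and right multiplication by $X$ are written $X_l$ and $X_r$, and $\Omega=1\otimes\Omega_\rr$. The form factor $g\in L^2(\R^3)$ enters through
$$
g_\beta(u,\vartheta)=\sqrt{\frac{u}{1-\e^{-\beta u}}}\;|u|^{1/2}
\begin{cases}g(u,\vartheta),&u\ge0,\\ \overline g(-u,\vartheta),&u<0,\end{cases}
$$
and $\Phi=\Phi(g_\beta)=2^{-1/2}(a^*(g_\beta)+a(g_\beta))$. The von Neumann algebra $\fm$ is generated by the operators $X_l\otimes\e^{\ii\Phi(h_\beta)}$. Its dynamics $\alpha^t$ is implemented by
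$$
L_l=H_l+L_\rr+Q_l\otimes\Phi,\qquad L_\rr=\dd\Gamma(u).
$$
The coupled equilibrium state $\omega_\beta$ is given by the unit vector $\Omega_{\s\rr}\propto\e^{-\beta L_l/2}\Omega$, see \cite{DJP}. The first two assumptions are those of \cite{MS}.

\medskip
{\bf Assumption A1.} (Analyticity) The $\fh$-valued map $z\mapsto g_\beta(\cdot+z,\cdot)$ extends analytically to a disc $|z|<\theta_0$.

\medskip
{\bf Assumption A2.} (Ultraviolet decay) $\e^{a|k|}g\in L^2(\R^3)$ for some $a>\beta/2$.

\medskip
The thermal spectral density $J(u)=\int_{S^2}|g_\beta(u,\vartheta)|^2\dd\vartheta$ is then continuous, and $J(-u)=\e^{-\beta u}J(u)$.

\medskip
{\bf Assumption B.} (Ohmic coupling) Either $J(u)>0$ for all $u$, and $R$ is arbitrary; or $J(0)>0$, and $R\le R_0$ for a certain $R_0(\beta,g)>0$.

\medskip
The first alternative holds, for instance, for $g(k)=|k|^{-1/2}\e^{-|k|^2}$. The condition $J(0)>0$ is part of the Fermi Golden Rule condition of \cite{MS}, so the second alternative covers the setting of that paper.

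Let $U_z$ be the second quantization of the translation $u\mapsto u+z$, and let $\theta\in(0,\theta_0)$ be the number fixed in Section \ref{s:weights}. We take initial conditions $\omega_0=\ip{\Psi}{\cdot\,\Omega}$ with $\omega_0(1)=1$, and observables $A\in\fm$, such that
$$
|\omega_0|=\|\Psi\|+\|U_{-\ii\theta}\Psi\|<\infty,\qquad |A|=\|A\|+\|U_{\ii\theta}A\Omega\|<\infty .
$$
This includes the normalized initial conditions and the observables of \cite{MS}. In particular it includes products of a system state with the reservoir equilibrium, and all system observables. In formulas for the dynamics, $O(f(t))$ is a term bounded by $C|\omega_0||A|f(t)$ for all $t\ge0$. We write $a\asymp b$ if $cb\le a\le Cb$ with constants $c,C>0$.

The system observables that do not feel the reservoir form the space
$$
\cN={\rm span}\{X\in\cK:\ [Q,X]=0,\ [H,X]\in\R X\}.
$$
Define ${\mathbb E}A\in\cN$ by $\omega_\beta(X^*{\mathbb E}A)=\omega_\beta(X^*A)$ for all $X\in\cN$, and set
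$$
\omega_\infty^t(A)=\omega_0\big(\e^{\ii tH}({\mathbb E}A)\e^{-\ii tH}\big).
$$
We call the eigenvalues of $[H,\cdot]$ on $\cN$ the \emph{real resonances}. If only scalars commute with both $H$ and $Q$, then $\cN={\mathbb C}1$ and $\omega^t_\infty=\omega_\beta$. Indeed, if $X\ne0$, $[Q,X]=0$ and $[H,X]=EX$, then $X^*X$ is scalar, so $X^{-1}HX=H+E$ and $E=0$.

\begin{thm}[Dynamics for all level spacings and couplings]\label{thm1}
Assume A1, A2, B, and let $[H_\s,G]\ne0$. For all $0<\sigma\le R$ and $0<|\lambda|\le R$ there is a set $\cE$ of non-real resonances, of total multiplicity at most $N^2-\dim\cN$, such that
\begin{equation}\label{exp}
\omega_0\big(\alpha^t(A)\big)=\omega_\infty^t(A)+\sum_{\varepsilon\in\cE}\e^{\ii t\varepsilon}\chi_\varepsilon(t,A)+O(\e^{-\gamma t}).
\end{equation}
Here $\chi_\varepsilon$ is linear in $A$ and is a polynomial in $t$ of degree less than the multiplicity of $\varepsilon$. Let $d$ be the dimension of the commutant of $G$.
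\begin{itemize}
\item[(a)] If $\sigma\le c_0\lambda^2$, then $\cE$ contains $d-\dim\cN\ge1$ slow resonances, counted with multiplicity, which satisfy $\im\varepsilon\asymp\sigma^2/\lambda^2$. The others satisfy $\im\varepsilon\asymp\lambda^2$, and their total contribution to \eqref{exp} is $O(\e^{-c\lambda^2t})$.
\item[(b)] If $\sigma>c_0\lambda^2$, then $\im\varepsilon\asymp\lambda^2$ for all $\varepsilon\in\cE$.
\item[(c)] In both cases,
$$
\omega_0\big(\alpha^t(A)\big)=\omega_\infty^t(A)+O(\e^{-ct/t_*}),\qquad t_*=\frac1{\lambda^2}+\frac{\lambda^2}{\sigma^2}.
$$
This order is optimal: the relaxation time \eqref{trel} satisfies $t_{\rm rel}\asymp t_*$.
\end{itemize}
All constants, including $\gamma,c_0>0$, depend only on $\beta,g,R,H_\s,G$.
\end{thm}

{\bf Discussion.} The picture of \cite{MS}, a fast approach to a quasi-stationary manifold followed by its slow decay, thus persists at large coupling and for degenerate $G$. It holds up to $\sigma=c_0\lambda^2$. By (b) this threshold has the right order, since beyond it the two time-scales are comparable. The polynomials $\chi_\varepsilon$ allow for collisions of resonances.

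The positivity of $J$ cannot simply be dropped. If $J(u_0)=0$ for some $u_0>0$, the ordinary golden rule \cite{JP} gives widths $o(\lambda^2)$ for the spin-boson model $H_\s=S^z$, $G=S^x$ at $\sigma=u_0$. We do not treat the super-Ohmic case $J(0)=0$.

\medskip
{\bf The slow resonances.} Suppose that $G$ has simple eigenvalues $g_a$. Let $[H_\s]_{a,b}$ be the entries of $H_\s$ in the eigenbasis of $G$. Put $q_a=\lambda g_a$, $\nu=\frac12\ip{g}{|k|^{-1}g}$ and
$$
\Theta(t)=\int_0^\infty J(u)\,\e^{-\beta u/2}\,\frac{\cosh(\beta u/2)-\cos tu}{u^2}\,\dd u .
$$
Let $\xi_1(\lambda),\dots,\xi_N(\lambda)$ be the eigenvalues of the real symmetric matrix $T$ with entries
\begin{equation}\label{T}
\begin{split}
T_{a,b}&=-|[H_\s]_{a,b}|^2\int_\R\cos\big(\nu(q_a^2-q_b^2)t\big)\,\e^{-(q_a-q_b)^2\Theta(t)}\dd t\qquad(a\ne b),\\
T_{a,a}&=-\sum_{b\ne a}\e^{\beta\nu(q_b^2-q_a^2)/2}\,T_{a,b}.
\end{split}
\end{equation}

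\begin{thm}[Slow resonances]\label{thm2}
In the setting of Theorem \ref{thm1}(a), let $G$ have simple spectrum. The $N$ real and slow resonances can be numbered so that
$$
|\varepsilon_a-\ii\sigma^2\xi_a(\lambda)|\le C\sigma^3/\lambda^4,
$$
with $C$ independent of $\sigma$ and $\lambda$.
\end{thm}

The relative error in the slow widths is thus $O(\sigma/\lambda^2)$. The entries \eqref{T} are the familiar F\"orster--Marcus rates in symmetrized form. For $N=2$ at fixed coupling, such rates were derived rigorously in \cite{KM,Mdimer}. For the spin-boson model the non-zero eigenvalue is $\frac12\int_\R\e^{-\lambda^2\Theta(t)}\dd t$. Since $\Theta(t)\ge\Theta(0)>0$ and $\Theta$ grows linearly, it is exponentially small as $\lambda\to\infty$. Hence Theorem \ref{thm1} is false with constants independent of $R$.

\medskip
{\bf Arbitrary Hamiltonians and large systems.} If $H$ and $Q$ contain several small parameters, there can be many time-scales. All of them can be read off from one matrix. Equip $\cK$ with the scalar product $\ip XY_\beta=\omega_\beta(X^*Y)$, to which adjoints, norms and orthogonality now refer. Define
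\begin{equation}\label{defL}
\begin{gathered}
\delta X=[Q,X],\qquad \ip{X}{\Lambda Y}_\beta=\omega_\beta\big(X^*[H,Y]+X^*[Q,Y]\otimes\Phi\big),\\
\cL=\Lambda+\ii\,\delta^*\delta,\qquad \tau=1+\sup_{E\in\R}\big\|\big((\cL-E)|_{\cN^\perp}\big)^{-1}\big\|.
\end{gathered}
\end{equation}
We will see that $\Lambda=\Lambda^*$, that $\cN$ reduces $\cL$, and that $\tau<\infty$. Only equal-time equilibrium expectations enter $\cL$. The relaxation time of the true dynamics is
\begin{equation}\label{trel}
t_{\rm rel}=1+\int_0^\infty\sup\big\{|\omega_\beta(X^*\alpha^t(Y))|:\ X,Y\in\cN^\perp,\ \|X\|_\beta,\|Y\|_\beta\le1\big\}\,\dd t .
\end{equation}

\begin{thm}[All time-scales]\label{thm3}
Assume A1, A2, B. Let $H,Q$ be any self-adjoint $N\times N$ matrices of norm at most $R$.
\begin{itemize}
\item[(a)] With constants depending only on $\beta,g,R$, and not on $N$,
$$
\omega_0\big(\alpha^t(A)\big)=\omega_\infty^t(A)+O(\e^{-ct/\tau})\qquad\mbox{and}\qquad t_{\rm rel}\asymp\tau .
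$$
\item[(b)] The following holds with constants depending only on $\beta,g,R,N$. The expansion \eqref{exp} is valid. List the real resonances and those in $\cE$ with multiplicity, and fill the list up with copies of $\ii$ to obtain $\varepsilon_1,\dots,\varepsilon_{N^2}$. The eigenvalues $\mu_k$ of $\cL$ can be numbered so that
\begin{equation}\label{match}
|\varepsilon_k-\mu_k|^2\le C\,\im\varepsilon_k\ \im\mu_k .
\end{equation}
In particular, $\im\varepsilon_k\asymp\im\mu_k$ for every $k$.
\end{itemize}
\end{thm}

{\bf Discussion.} There is no additive error in \eqref{match}, so it applies to arbitrarily narrow resonances. Part (a) allows level spacings that are exponentially small in the number of particles, the situation that motivates \cite{MS}, as long as $\|H\|\le R$. If $\cN={\mathbb C}1$ and the reservoir starts in equilibrium, uncorrelated with the system, then $|\omega_0|\le2\sqrt N$. The reduced density matrix is therefore within $C\sqrt N\e^{-ct/\tau}$ of its limit in trace norm. Our constants come from a compactness argument and are not explicit.

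\medskip
{\bf Method.} We use the spectral translation of \cite{JP}, but we take the Feshbach map relative to the vectors $X\Omega_{\s\rr}$ instead of the Fock vacuum. This is Mori's projection \cite{Mo}. The main step, Theorem \ref{thmF}, is that the resulting memory kernel has the form $\delta^*M(z)\delta$, with $M$ bounded and $\im M$ strictly positive at any coupling. It is a two-sided golden rule without a small parameter. The proof combines weighted estimates of Agmon type, the pull-through formula, and Berberian's passage from approximate to exact eigenvectors \cite{Be}. The operators $K$ and $K(s)$ below come from \cite{JP1,MMS}, and $W$ is a form of Araki's expansional.

\section{Resonances and dynamics}

In Sections \ref{s:weights} and \ref{s:rad}, $\cK$ may be any Hilbert space with self-adjoint operators $H_l,Q_l,H_r,Q_r$ of norm at most $R$, where those with index $l$ commute with those with index $r$. This generality is used in Appendix \ref{appA}. We put $L_H=H_l-H_r$ and $\delta=Q_l-Q_r$, and $\hN$ is the number operator. Unless stated otherwise, constants depend only on $\beta,g,R$.

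\subsection{The Liouvillian on weighted spaces}\label{s:weights}

Let $f_s=2^{-1/2}\e^{-su}g_\beta$. The standard Liouvillian is
$$
L=L_H+L_\rr+I,\qquad I=Q_l\otimes\big(a^*(f_0)+a(f_0)\big)-Q_r\otimes\big(a^*(f_{\beta/2})+a(f_{\beta/2})\big).
$$
In the matrix case it implements $\alpha^t$ and $L\Omega_{\s\rr}=0$ \cite{DJP}. Let $x$ be the Fourier variable with $u=\ii\partial_x$, so that $(\e^{\ii tu}h)(x)=h(x-t)$.

By A2, $\e^{-bu}f_0\in\fh$ for $b$ in a neighbourhood of $[0,\beta]$. Apply the three lines theorem to $\e^{-bz\mp\ii bz^2/\theta_0}f_0(z)$ on the strips $0\le\pm\im z\le\theta_0/2$, using A1. It bounds $\e^{-bu(1-2|y|/\theta_0)}f_0(u+\ii y)$ in $\fh$ for $|y|\le\theta_0/2$. We can therefore fix $\theta\in(0,\theta_0)$ such that
\begin{equation}\label{decay}
s\mapsto\e^{3\theta|x|}f_s\in\fh\quad\mbox{is analytic near }[0,\beta].
\end{equation}

A \emph{weight} is a real Lipschitz function with $|\varphi(x)|\le2\theta|x|+b$ for some $b$. We set $\psi_\varphi=\Gamma(\e^{-\varphi})\psi$, and $\cH_\varphi$ is the space with norm $\|\psi\|_\varphi=\|\psi_\varphi\|$. For $\varphi=\pm\theta x$ we write $\cH_\pm$ and $\|\psi\|_\pm=\|U_{\pm\ii\theta}\psi\|$. These two spaces are dual under the scalar product of $\cH$. Our test space is
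$$
\cD=\{\psi:\ \|L_\rr^k\psi\|_{-2\theta|x|-b}<\infty\mbox{ for all }k,b\ge0\}.
$$
Operators that preserve $\cD$, together with their adjoints, act on $\cH_\varphi$ by duality.

For $\epsilon>0$ we have $\|(\hN+1)^{1/2}\e^{-\epsilon\hN/n}\|\le C_\epsilon\sqrt n$. So a product of $n$ operators $a^\#(h_j)$ with $\|\e^{2\theta|x|}h_j\|\le1$ maps $\cH_\varphi$ to $\cH_{\varphi+\epsilon}$ with norm at most $(C_{b,\epsilon}\sqrt n)^n$. Dyson series in such operators therefore converge. Commuting with $L_\rr$ replaces one $h_j$ by $\pm uh_j$, and $uf_s=-\partial_sf_s$ is controlled by \eqref{decay}. In particular, $\e^{\ii tL}$ preserves $\cD$ and acts smoothly on it, and $\cD$ is a core for $L$.

Next we set
$$
V(s)=H_r+Q_r\otimes\big(a^*(f_s)+a(f_{\beta-s})\big),\qquad K(s)=L_l-V(s),\qquad K=K(0).
$$
Then $K(\beta/2)=L$, and the creation part of $K$ is $\delta\otimes a^*(f_0)$. Let $W(s)$ be the Dyson series solving $W'(s)=-V(s)W(s)$, $W(0)=1$, and let $W=W(\beta/2)$. The operators $W(s)^{\pm1}$ and their adjoints preserve $\cD$. They map $\cH_\varphi$ to $\cH_{\varphi+\epsilon}$ with norm at most $C_{b,\epsilon}$.

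\begin{prop}\label{propW}
We have $LW=WK$. In the matrix case, $W\Omega=w\Omega_{\s\rr}$ with $w\asymp1$, and $WA\Omega=AW\Omega$ for all $A\in\fm$.
\end{prop}

\noindent{\bf Proof.} The relation $\overline{h_\beta(-u)}=\e^{-\beta u/2}h_\beta(u)$ gives $\ip{h_\beta}{f_s}=\ip{f_{\beta-s}}{h_\beta}$. So $V(s)$ commutes with every $\Phi(h_\beta)$, and
$$
[K(s),V(s)]=[L_\rr,V(s)]=-V'(s)=K'(s).
$$
Hence $W(s)^{-1}K(s)W(s)$ is constant on $\cD$, which is the first claim.

In the matrix case $K\Omega=0$. Thus $\psi(s)=W(s)\Omega$ satisfies $K(s)\psi(s)=0$, that is, $\psi'(s)=-L_l\psi(s)$. Applying spectral cutoffs of $L_l$ gives $\psi(s)=\e^{-sL_l}\Omega$. The bounds on $W^{\pm1}$ give $w\asymp1$. Finally, $\ip{W^*\zeta}{A\Omega}=\ip{\zeta}{AW\Omega}$ holds for $\zeta\in\cD$ and $A=X_l\otimes\e^{\ii\Phi(h_\beta)}$, and so for all $A\in\fm$ by weak density.\qed

Conjugation by $\Gamma(\e^{-\varphi})$ turns $L$ into $L_H+L_\rr+\ii\,\dd\Gamma(\varphi')+I_\varphi$. Here $I_\varphi$ is obtained from $I$ by replacing $a^*(f)+a(f)$ with $a^*(\e^{-\varphi}f)+a(\e^{\varphi}f)$. The latter has the same imaginary part as $a(2f\sinh\varphi)$. For a function $v(x)\ge0$, the inequality $\|a(h)\zeta\|\le\|v^{-1/2}h\|\,\|\dd\Gamma(v)^{1/2}\zeta\|$ therefore gives
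\begin{equation}\label{diss}
\begin{gathered}
|\im\ip{\zeta}{I_\varphi\zeta}|\le\tfrac12\ip{\zeta}{\dd\Gamma(v)\zeta}+\kappa(\varphi,v)\|\zeta\|^2,\\
\kappa(\varphi,v)=4R^2\int\frac{\sinh^2\varphi}{v}\big(|f_0|^2+|f_{\beta/2}|^2\big)\dd x\,\dd\vartheta,
\end{gathered}
\end{equation}
with the convention $0/0=0$. We can make $\kappa$ small without making the coupling small, by letting the weight vanish near the origin. For $r\ge0$ put
$$
\varphi_r(x)=\theta\,{\rm sgn}(x)\max\{|x|-r,0\}.
$$
By \eqref{decay},
\begin{equation}\label{kappa}
\kappa(\varphi_r,v)\le C\e^{-2\theta r}\qquad\mbox{if }v\ge\tfrac12\varphi_r'.
\end{equation}

\begin{prop}[Bound on the deformed propagator]\label{propS}
For all $t\ge0$ we have $\|\e^{\ii tL}\psi\|_+\le C\|\psi\|_+$. Moreover, $\e^{\ii tL}$ maps $\cH_{\theta x+b}$ to $\cH_{\theta x+b-\theta t/2}$ with norm at most $C_{b,t}$.
\end{prop}

\noindent{\bf Proof.} Let $\psi\in\cD$, and let $\varphi(s,x)$ be a time-dependent weight with $v=(\partial_s+\partial_x)\varphi\ge0$. For $\zeta(s)=(\e^{\ii sL}\psi)_{\varphi(s,\cdot)}$, \eqref{diss} gives
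$$
\tfrac12\partial_s\|\zeta\|^2=-\ip{\zeta}{\dd\Gamma(v)\zeta}-\im\ip{\zeta}{I_\varphi\zeta}\le\kappa(\varphi,v)\|\zeta\|^2 .
$$
For the first claim take $\varphi=\varphi_{r(s)}$ with $r(s)=\frac12\min\{s,t-s\}$. This weight equals $\theta x$ at $s=0$ and $s=t$. Since $|\partial_r\varphi_r|=\varphi_r'$, we have $v\ge\frac12\varphi_r'$, and \eqref{kappa} shows that $\int_0^t\kappa\,\dd s\le C$. For the second claim take $\varphi=\theta x+b-\theta s/2$.\qed

So $\e^{\ii tL}$ is a bounded semigroup on $\cH_+$. \emph{Resonances} are the eigenvalues of $L$ on $\cH_+$. This operator is unitarily equivalent to the translated Liouvillian $L_H+L_\rr+\ii\theta\hN+I_{\theta x}$ on ${\rm Dom}(L_\rr)\cap{\rm Dom}(\hN)$. Its adjoint is $L$ on $\cH_-$, and $\cD$ is a core for both. All our estimates have mirror versions on $\cH_-$, obtained by reversing the signs of $\varphi$ and $t$.

We also need a stationary bound. Let $E\in\R$, $(L-E)\psi=\phi$ and $\varphi'\ge0$, and suppose that $\psi_\varphi\in{\rm Dom}(\hN)$ and $\phi_\varphi\in\cH$. The equation implies $\psi_\varphi\in{\rm Dom}(L_\rr)$. Taking imaginary parts and using \eqref{diss}, we get
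\begin{equation}\label{stat}
\ip{\psi_\varphi}{\dd\Gamma(\varphi')\psi_\varphi}\le2\,\im\ip{\psi_\varphi}{\phi_\varphi}+2\kappa(\varphi,\varphi')\|\psi\|_\varphi^2 .
\end{equation}

\subsection{Solutions that do not radiate}\label{s:rad}

If $\psi\in\cH_+$ and $(L-E)\psi=\phi$, then $\im\ip\psi\phi$ plays the role of the flux of bosons to infinity. We first show that a solution without positive flux is a bound state.

\begin{prop}\label{propflux}
Let $E\in\R$, $\psi\in\cH_+$, $(L-E)\psi=\phi\in\cD$ and $\im\ip\psi\phi\le0$. Then $\e^{\epsilon\hN}\psi\in\cH$ for some $\epsilon>0$.
\end{prop}

\noindent{\bf Proof.} In this proof constants may depend on $\psi$ and $\phi$. We have
$$
\psi=\e^{\ii t(L-E)}\psi-\ii\int_0^t\e^{\ii s(L-E)}\phi\,\dd s,
$$
so Proposition \ref{propS} shows that $\psi\in\cH_{\theta x-b}$ for all $b$. Hence \eqref{stat} applies to every non-decreasing weight for which $\varphi-\theta x$ is bounded.

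\emph{Step 1: localization.} Let $\Gamma_r$ be the projection onto configurations with all $|x_j|\le r$. Put
$$
m(r)=\|\psi\|^2_{\varphi_r},\qquad n(r)=\ip{\psi_{\varphi_r}}{\dd\Gamma(\varphi_r')\psi_{\varphi_r}}.
$$
The multiplication operator $\Gamma(\e^{\theta x})(\Gamma(\e^{-2\varphi_r})-1)$ vanishes on ${\rm Ran}\,\Gamma_r$, and its modulus is at most $\Gamma(\e^{\theta|x|})$. Therefore
$$
|\ip{\psi_{\varphi_r}}{\phi_{\varphi_r}}-\ip\psi\phi|\le\e^{-\theta r}\|\psi\|_+\|\phi\|_{-2\theta|x|}.
$$
By \eqref{stat}, \eqref{kappa} and the hypothesis,
$$
|m'(r)|\le2n(r)\le C\e^{-\theta r}(1+m(r)).
$$
Gronwall's inequality shows that $m$ is bounded. So $n(r)$ and $|m(r)-m(\infty)|$ are at most $C\e^{-\theta r}$. Since $0\le m(r)-\|\Gamma_r\psi\|^2\le n(r)/\theta$, it follows that $\psi\in\cH$ and
\begin{equation}\label{loc}
\|(1-\Gamma_r)\psi\|^2\le C\e^{-\theta r}.
\end{equation}

\emph{Step 2: particle number.} Let $\tilde\varphi_r=\varphi_r+\arctan x-3$ and $\tilde m(r)=\|\psi\|^2_{\tilde\varphi_r}$. Since $\tilde\varphi_r'\ge(1+x^2)^{-1}$, \eqref{decay} bounds $\kappa(\tilde\varphi_r,\tilde\varphi_r')$ uniformly in $r$. The pairing $\ip{\psi_{\tilde\varphi_r}}{\phi_{\tilde\varphi_r}}$ is bounded as in Step 1. Also $|\partial_r\tilde\varphi_r|\le\tilde\varphi_r'$. Thus \eqref{stat} gives $\tilde m'\le C_1(1+\tilde m)$.

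We have $\tilde\varphi_r\le-1$ on $[-r,r]$, so $\|\e^{\hN}\Gamma_r\psi\|^2\le\tilde m(r)\le C\e^{C_1r}$. By \eqref{loc}, the $k$-particle component of $\psi$ has squared norm at most $C\e^{C_1r-2k}+C\e^{-\theta r}$. Choose $r=k/C_1$.\qed

Define ${\bf a}\psi$ by $\ip{h\otimes\zeta}{{\bf a}\psi}=\ip{\zeta}{a(h)\psi}$. Its norm in $\fh\otimes\cH$ is $\|\hN^{1/2}\psi\|$.

\begin{prop}[Rigidity]\label{proprig}
Let $J>0$ everywhere. In Proposition \ref{propflux}, suppose that $\phi=W(X\otimes\Omega_\rr+Y\otimes f_0)$ with $X,Y\in\cK$. Then $\psi=W(Z\otimes\Omega_\rr)$ and $Y=\delta Z$ for some $Z\in\cK$. If $H_l=H_r=Q_l=Q_r=0$, the hypothesis on $J$ can be replaced by: $J(E)>0$ or $Y=0$.
\end{prop}

\noindent{\bf Proof.} The vector $\tilde\psi=W^{-1}\psi$ lies in the domain of $\e^{\epsilon\hN/2}$ and solves
$$
(K-E)\tilde\psi=X\otimes\Omega_\rr+Y\otimes f_0 .
$$
For $h$ smooth and compactly supported in $x$, we have the pull-through formula $a(h)K=Ka(h)+a(uh)+\ip{h}{f_0}\delta$. We apply $a(h)$ and then $W$ to the equation, and obtain
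\begin{equation}\label{pull}
(u+L-E)\,\Xi=f_0\otimes W\eta,\qquad \Xi=(1\otimes W){\bf a}\tilde\psi,\qquad\eta=Y\otimes\Omega_\rr-\delta\tilde\psi .
\end{equation}
Here $\Xi\in\fh\otimes\cH$ and $W\eta\in\cH$. The equation holds weakly on the vectors $h\otimes\zeta$, $\zeta\in\cD$. They span a core of the self-adjoint operator $u+L$, so it holds strongly. If $\varrho$ is the spectral measure of $L$ in $W\eta$, it follows that
$$
\int\dd\varrho(\ell)\int\frac{J(u)}{(u+\ell-E)^2}\,\dd u\le2\|\Xi\|^2<\infty .
$$
The inner integral diverges whenever $J(E-\ell)>0$. Hence $W\eta=0$ and $\eta=0$. In the uncoupled case $W\eta=Y\otimes\Omega_\rr$, so $\varrho$ is concentrated at $\ell=0$ and the weaker hypothesis suffices.

The operator $u+L$ has no eigenvalues, so \eqref{pull} gives $\Xi=0$. Thus ${\bf a}\tilde\psi=0$, which means $\tilde\psi=Z\otimes\Omega_\rr$. Now $\eta=0$ reads $Y=\delta Z$.\qed

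\subsection{The Feshbach map}

We return to matrices. Define
$$
\iota_0X=X\Omega_{\s\rr}=w^{-1}W(X\otimes\Omega_\rr),\qquad\iota_1Y=(Y\otimes\Phi)\Omega_{\s\rr}=w^{-1}W(Y\otimes f_0).
$$
These maps take values in $\cD$, with uniform bounds. The bounds on $W^{\pm1}$ show that $\|X\|_\beta=\|\iota_0X\|$ is equivalent to the original norm of $\cK$, uniformly in $N$. From now on we use $\ip\cdot\cdot_\beta$ and drop the index. Then $\iota_0$ is an isometry, and the projections $P=\iota_0\iota_0^*$ and $\bar P=1-P$ are uniformly bounded on $\cH_\pm$.

From $LW=WK$ we get
\begin{equation}\label{Li}
L\iota_0=\iota_0L_H+\iota_1\delta,\qquad\Lambda=\iota_0^*L\iota_0=L_H+\iota_0^*\iota_1\delta,\qquad\|\iota_0^*\iota_1\|\le C\|Q\|.
\end{equation}
The last bound holds because the Dyson series for $W$ is Lipschitz in $Q$ and conserves the particle number at $Q=0$. By \eqref{Li}, $\Lambda$ is self-adjoint and $\cN$ reduces it. Moreover, the orthogonal projection $P_\cN$ onto $\iota_0\cN$ commutes with $L$ and $P$, and it is uniformly bounded on $\cH_\pm$.

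Under the first alternative of Assumption B, let $E_0>0$ be arbitrary for now. Under the second, fix $E_0>0$ such that $J>0$ on $[-E_0,E_0]$. The following quantitative form of Proposition \ref{proprig} is proved in Appendix \ref{appA}.

\begin{prop}[A priori estimate]\label{propap}
Let $E\in\R$ and $Y\in\cK$, with $Y=0$ if $|E|>E_0$. Let $\psi\in\cH_+$ be in the domain of $L$, with $P\psi=0$. Then
$$
\|\psi\|_+^2+\|Y\|^2\le C\big\|\bar P\big((L-E)\psi-\iota_1Y\big)\big\|_+^2+C\max\{0,\im\ip{\psi}{\iota_1Y}\},
$$
where $C$ depends only on $\beta,g,R,E_0$.
\end{prop}

Let $\bar L=\bar PL\bar P$, acting on $\bar P\cH_+$. Norms of functions of $L$ and $\bar L$ refer to $\cH_+$.

\begin{thm}[Two-sided golden rule]\label{thmF}
There are constants $\gamma_0\in(0,\frac12)$ and $E_0,c,C>0$ such that for $|\im z|\le\gamma_0$ we have $\|(\bar L-z)^{-1}\|\le C$, and the Feshbach map of $L-z$ relative to $P$ is
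$$
F(z)=\Lambda-z+\delta^*M(z)\delta,\qquad M(z)=-\iota_1^*\bar P(\bar L-z)^{-1}\bar P\iota_1 .
$$
Here $\|M(z)\|\le C$, and $\im M(z)\ge c$ if $|{\rm Re}\,z|\le E_0$. Both $F(z)+z$ and $\cL$ have norm at most $E_0/2$.
\end{thm}

\noindent{\bf Proof.} By \eqref{Li}, $LP$ and $PL$ are bounded. So $\bar L$ is closed, and its adjoint is $\bar PL\bar P$ on $\bar P\cH_-$. Proposition \ref{propap} with $Y=0$, and its mirror version, bound $\bar L-E$ and its adjoint from below, uniformly in $E\in\R$. Thus $(\bar L-z)^{-1}$ exists and is uniformly bounded on the real axis, hence in a strip. The formula for $F$ follows from $\bar PL\iota_0=\bar P\iota_1\delta$.

To obtain the last assertion we now enlarge $E_0$ under the first alternative of B, and decrease $R_0$ under the second. For real $|E|\le E_0$, apply Proposition \ref{propap} to $\psi=(\bar L-E)^{-1}\bar P\iota_1Y$. The first term on its right side vanishes, and $\im\ip{\psi}{\iota_1Y}=\im\ip{Y}{M(E)Y}$. So $\im M(E)\ge1/C$. By Cauchy's estimate for $M'$, a positive lower bound persists in a narrower strip.\qed

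We use the Schur complement formula in the following form (see e.g.\ \cite{SZ}). In the strip, the spectrum of $L$ consists of the zeros of $\det F$, with the same algebraic multiplicities. Away from them,
\begin{equation}\label{schur}
\iota_0^*(L-z)^{-1}\iota_0=F(z)^{-1},\qquad\|(L-z)^{-1}\|\le C\big(1+\|F(z)^{-1}\|\big).
\end{equation}
The same holds for the restrictions to ${\rm Ran}(1-P_\cN)$ and $\cN^\perp$. If $\varepsilon$ is a resonance in the strip, then $|\varepsilon|\le E_0/2$, and $F(\varepsilon)X=0$ for a unit vector $X$. Taking the imaginary part of $\ip{X}{F(\varepsilon)X}$ gives
\begin{equation}\label{fgr}
\im\varepsilon\asymp\|[Q,X]\|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm3}}\label{s:pf3}

{\bf Representation of the dynamics.} Proposition \ref{propW} gives $W\alpha^t(A)\Omega=\e^{\ii tL}WA\Omega$. By Proposition \ref{propS}, $\e^{\ii L}W$ and $W^{-1}\e^{\ii L}$ are bounded on $\cH_+$. Hence for $t\ge2$,
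\begin{equation}\label{rep}
\omega_0\big(\alpha^t(A)\big)=\ip{\Psi_1}{\e^{\ii(t-2)L}\psi_1},
\end{equation}
where $\Psi_1=(W^{-1}\e^{\ii L})^*\Psi$ and $\psi_1=\e^{\ii L}WA\Omega$ satisfy $\|\Psi_1\|_-\le C|\omega_0|$ and $\|\psi_1\|_+\le C|A|$. Since $P_\cN A\Omega_{\s\rr}=\iota_0{\mathbb E}A$, the contribution of $P_\cN$ to \eqref{rep} is $\omega^t_\infty(A)$. For $t\le2$ the left side of \eqref{rep} is $O(1)$, and so are the contributions of the spectral projections used below. It therefore suffices to estimate the semigroup on $\cH_+$.

\medskip
{\bf Part (a).} Let $|E|\le E_0$, $F_1=F(E)$ and $F_2=\cL-E$. By Theorem \ref{thmF},
\begin{equation}\label{two}
\im F_j\ge c\,\delta^*\delta,\qquad F_1-F_2=\delta^*D\delta,\qquad\|D\|\le C .
\end{equation}
If $F_jX=0$, then $\delta X=0$, so $L_HX=EX$ and $X\in\cN$. Thus both matrices are invertible on $\cN^\perp$. Let $n_j$ be the norms of the inverses there.

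The first inequality in \eqref{two} gives $\|\delta F_j^{-1}\|^2\le Cn_j$ and $\|F_j^{-1}\delta^*\|^2\le Cn_j$. The resolvent identity then yields $|n_1-n_2|\le C\sqrt{n_1n_2}$, that is, $n_1\asymp n_2$. For $|E|\ge E_0$ both inverses are bounded by $2/E_0$. With \eqref{schur} we conclude that
\begin{equation}\label{res}
1+\sup_E\big\|(F(E)|_{\cN^\perp})^{-1}\big\|\asymp\tau,\qquad\sup_E\|(L-E)^{-1}(1-P_\cN)\|\le C\tau .
\end{equation}
Proposition \ref{propS} and Lemma \ref{lemGP} now give
$$
\|\e^{\ii tL}(1-P_\cN)\|\le C\e^{-ct/\tau}.
$$
This proves the decay estimate. Since $\omega_\beta(X^*\alpha^t(Y))=\ip{\iota_0X}{\e^{\ii tL}\iota_0Y}$, it also gives $t_{\rm rel}\le C\tau$. Conversely, on $\cN^\perp$ we have
$$
\ii F(E)^{-1}=\int_0^\infty\iota_0^*\e^{\ii t(L-E)}\iota_0\,\dd t,
$$
so \eqref{res} gives $\tau\le Ct_{\rm rel}$.

\medskip
{\bf Part (b).} Constants may now depend on $N$. For a given pair $(H,Q)$, choose $\gamma_1\in(0,\gamma_0)$ such that the rectangle
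$$
{\cal R}=\{z:\ |{\rm Re}\,z|\le E_0,\ |\im z|\le\gamma_1\}
$$
contains no non-real resonance. By \eqref{res}, its Riesz projection $\Pi$ equals $P_\cN$. The rank is at most $N^2$, with equality if $Q=0$.

A small change of $(H,Q)$ is a small relatively bounded perturbation of $L$. So in a neighbourhood of the given pair, the resolvent is uniformly bounded on $\partial{\cal R}$ and the rank of $\Pi$ is constant. Finitely many neighbourhoods cover the compact set of all pairs. We assign one of them to each pair, using a neighbourhood centred at $Q=0$ whenever $\|Q\|$ is small. Then $\Pi$ always has rank at most $N^2$, and it has rank $N^2$ for small $\|Q\|$. Let $\cE$ be the set of non-real resonances in ${\cal R}$.

By the maximum principle, $(L-z)^{-1}(1-\Pi)$ is uniformly bounded in ${\cal R}$. By \eqref{schur} it is also bounded on the rest of the real axis. Lemma \ref{lemGP} gives $\|\e^{\ii tL}(1-\Pi)\|\le C\e^{-\gamma t}$. Inserting the Jordan decomposition of $L\Pi$ in \eqref{rep} proves \eqref{exp}.

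For \eqref{match}, let $p_1(z)=\prod_k(\varepsilon_k-z)$ and $p_2(z)=\det(\cL-z)$. The function $\det F/p_1$ is analytic and has no zeros in ${\cal R}$. On $\partial{\cal R}$, the resolvent bound shows that $F^{\pm1}$ are bounded and that $|z-\varepsilon_k|\ge c$. So $|\det F|\asymp|p_1|$ on $\partial{\cal R}$, and hence in ${\cal R}$.

Let $|E|\le E_0$ not be a real resonance. By \eqref{two}, $\|\delta F_j^{-1}\delta^*\|\le C$. Therefore
$$
|\det F_1/\det F_2|=|\det(1+D\,\delta F_2^{-1}\delta^*)|\le C,
$$
and likewise with $F_1$ and $F_2$ interchanged. For $|E|\ge E_0$, both $|p_j(E)|$ are comparable to $(1+|E|)^{N^2}$. Thus $|p_1|\asymp|p_2|$ on $\R$, and Lemma \ref{lempoly} gives \eqref{match}.\qed

\subsection{Proof of Theorem \ref{thm1}}

Constants may now depend on $H_\s$ and $G$. The expansion \eqref{exp} is part of Theorem \ref{thm3}. The space $\cN$ is the same for all $\sigma>0$, $\lambda\ne0$, and it lies in the commutant of $G$. It does not contain $G$, since $[G,[G,H_\s]]=0$ would imply $[G,H_\s]=0$. So $d>\dim\cN$.

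\emph{Step 1: $\tau\le Ct_*$.} For all $X\in\cK$ and $e\in\R$,
\begin{equation}\label{hautus}
{\rm dist}(X,\cN)\le C\big(\|[G,X]\|+\|[H_\s,X]-eX\|\big).
\end{equation}
This is the Hautus test of control theory. To check it, use the trace scalar product. Then $\cN$ reduces $[H_\s,\cdot]$, so we may take $X\perp\cN$. The inequality is clear for large $|e|$. For bounded $e$ it follows by compactness, because the right side vanishes only for $X\in\cN$.

Let $X\in\cN^\perp$ and $(\cL-E)X=Z$. Taking imaginary parts gives $\|\delta X\|^2\le\|X\|\|Z\|$. By \eqref{Li},
$$
\|\sigma[H_\s,X]-EX\|\le\|Z\|+C|\lambda|\,\|\delta X\|.
$$
Now \eqref{hautus} with $e=E/\sigma$ yields
$$
\|X\|\le C\Big(\frac1{|\lambda|}+\frac{|\lambda|}\sigma\Big)\sqrt{\|X\|\|Z\|}+\frac C\sigma\|Z\| .
$$
Since $1/\sigma\le t_*$ and $t_*\ge R^{-2}$, we get $\tau\le Ct_*$. This proves the decay estimate in (c). By \eqref{res} and \eqref{fgr}, every $\varepsilon\in\cE$ satisfies
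\begin{equation}\label{both}
c/t_*\le c'/\tau\le\im\varepsilon\le C\lambda^2 .
\end{equation}
This proves (b), for any choice of $c_0>0$.

\emph{Step 2: separation of the slow resonances.} Write $L=L_0+\sigma L_\s$, where $L_\s=[H_\s,\cdot]$ is bounded. Let $P_0$ be the projection $P_\cN$ for $\sigma=0$. It has rank $d$, and $L_0P_0=0$. For $X\perp\ker\delta$ we have $\|\delta X\|\ge c|\lambda|\|X\|$. So $\tau\le C\lambda^{-2}$ at $\sigma=0$, and \eqref{res} bounds $(L_0-E)^{-1}(1-P_0)$ by $C\lambda^{-2}$. Hence, for a small $c_1>0$,
$$
\|(L_0-z)^{-1}\|\le C\lambda^{-2}\qquad\mbox{if }|\im z|\le c_1\lambda^2\le|z| .
$$
We choose $c_1$ so small that the disc $|z|\le c_1\lambda^2$ lies in each of the rectangles of Section \ref{s:pf3}.

If $c_0$ is small, a Neumann series gives the same bound for $L$, even for complex $|\sigma|\le2c_0\lambda^2$. The Riesz projection $\Pi_s$ of the disc is then uniformly bounded and has rank $d$. The disc contains all real resonances, and we call the remaining $d-\dim\cN$ resonances in it slow. Resonances outside the disc have $\im\varepsilon>c_1\lambda^2$. The maximum principle and Lemma \ref{lemGP} give $\|\e^{\ii tL}(1-\Pi_s)\|\le C\e^{-c\lambda^2t}$.

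\emph{Step 3: the slow widths.} Let $\varepsilon$ be slow and $F(\varepsilon)X=0$, $\|X\|=1$. Write $X=X_0+X_1$ with $X_0\in\ker\delta$ and $X_1\perp\ker\delta$. Since $\Lambda X_0=\sigma L_\s X_0$, the equation $\im\ip{X_1}{F(\varepsilon)X}=0$ gives
$$
(c-c_1)\lambda^2\|X_1\|^2\le C\sigma\|X_1\|.
$$
Here $c$ does not depend on $c_1$, so we may assume $c_1<c/2$. Then $\|\delta X\|\le C\sigma/|\lambda|$, and \eqref{fgr} gives $\im\varepsilon\le C\sigma^2/\lambda^2$. The reverse inequality is contained in \eqref{both}. This proves (a).

\emph{Step 4: $\tau\ge ct_*$.} If $\sigma\le c_0\lambda^2$, apply \eqref{both} to a slow resonance. If $\sigma>c_0\lambda^2$, then $t_*\le C\lambda^{-2}$. For small $\lambda$ the projection $\Pi$ has rank $N^2$, so $\cE\ne\emptyset$ and \eqref{both} applies again. For the remaining $\lambda$ we use $\tau\ge1$. Thus $t_{\rm rel}\asymp\tau\asymp t_*$.\qed

\subsection{Proof of Theorem \ref{thm2}}

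Let $e_{ab}$ be the matrix units in the eigenbasis of $G$. On $e_{ab}\otimes\cF$, $L_0$ acts as
$$
L_{ab}=L_\rr+q_a\Phi-q_b\big(a^*(f_{\beta/2})+a(f_{\beta/2})\big).
$$
Differentiation in $t$ verifies the identity
\begin{equation}\label{coh}
\e^{\ii t(L_\rr+q\Phi)}\Omega_\rr=\exp\Big\{q^2\Big\langle f_0,\frac{\e^{\ii tu}-1-\ii tu}{u^2}f_0\Big\rangle+q\,a^*\Big(\frac{\e^{\ii tu}-1}uf_0\Big)\Big\}\Omega_\rr .
\end{equation}
We also use that $\e^{-\beta u/2}J(u)$ is even and that $\frac12\,{\rm p.v.}\!\int J(u)u^{-1}\dd u=\nu$.

Let $y=(f_{\beta/2}-f_0)/u$, $D_a=\e^{q_a(a^*(y)-a(y))}$ and $\Omega_a=D_a\Omega_\rr$. Formula \eqref{coh} at $t=\ii\beta/2$ shows that, for $\sigma=0$,
$$
\Omega_{\s\rr}\propto\sum_a\e^{\beta\nu q_a^2/2}\psi_a,\qquad\psi_a=\sqrt N\,e_{aa}\otimes\Omega_a .
$$
The $\psi_a$ form an orthonormal basis of ${\rm Ran}P_0$, and $P_0L_\s P_0=0$.

By Step 2 above, $\Pi_s$ and $\lambda^{-2}L\Pi_s$ are analytic and uniformly bounded for $|\sigma|\le2c_0\lambda^2$. Analytic perturbation theory \cite[II.2]{K} and Cauchy's estimates show that $L$ on ${\rm Ran}\,\Pi_s$ is similar to
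$$
\ii\sigma^2\widetilde T+O(\sigma^3\lambda^{-4}),\qquad\ii\widetilde T=-P_0L_\s L_0^{-1}(1-P_0)L_\s P_0 .
$$
We claim that $\widetilde T=T$ in the basis $\psi_a$. As $T$ is self-adjoint, the theorem then follows.

We have $\widetilde T_{b,a}=\int_0^\infty\ip{L_\s\psi_b}{\e^{\ii tL_0}L_\s\psi_a}\dd t$. For $a\ne b$ only two blocks contribute:
$$
\widetilde T_{b,a}=-|[H_\s]_{a,b}|^2\int_0^\infty\ip{\Omega_b}{(\e^{\ii tL_{ba}}+\e^{\ii tL_{ab}})\Omega_a}\,\dd t .
$$
Put $q=q_b-q_a$. Then $D_a^*L_{ba}D_a=L_\rr+q\Phi-2\nu q_aq$, and $D_a^*\Omega_b$ is the normalized coherent vector of $qy$. By \eqref{coh}, $\ip{\Omega_b}{\e^{\ii tL_{ba}}\Omega_a}$ is the exponential of
\begin{align*}
&-2\ii t\nu q_aq+\frac{q^2}2\int\frac{J(u)}{u^2}\Big[\e^{-\beta u/2}\big(\e^{\ii tu}-\cosh\tfrac{\beta u}2\big)-\ii tu\Big]\dd u\\
&\qquad=-\ii t\nu(q_b^2-q_a^2)-q^2\Theta(t).
\end{align*}
Interchanging $a$ and $b$ and reversing $t$ shows that the term with $L_{ab}$ is the complex conjugate. This gives the off-diagonal entries in \eqref{T}.

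Finally, differentiate $L\Omega_{\s\rr}=0$ once and twice at $\sigma=0$. We get $L_0\Omega_{\s\rr}'=-L_\s\Omega_{\s\rr}$ and $P_0L_\s\Omega_{\s\rr}'=0$. Hence $\widetilde T\Omega_{\s\rr}=0$, which gives the diagonal entries.\qed

\appendix

\section{Proof of Proposition \ref{propap}}\label{appA}

Suppose that the estimate fails. Then there are systems $(\cK_n,H_n,Q_n)$, of any dimensions, and $E_n,\psi_n,Y_n$ as in the proposition, such that $\|\psi_n\|_+^2+\|Y_n\|^2=1$ while both terms on the right side (without $C$) tend to zero. Under the second alternative of B, we suppose that no $R_0$ works. We may then also take $\|H_n\|,\|Q_n\|\to0$. We omit the index $n$ on operators. We have
\begin{equation}\label{seq}
(L-E_n)\psi_n=\phi_n+r_n,\qquad\phi_n=\iota_0X_n+\iota_1Y_n,\qquad\|r_n\|_+\to0,
\end{equation}
where $X_n=(L\iota_0)^*\psi_n-\iota_0^*\iota_1Y_n$ is bounded.

By Proposition \ref{propS}, $s_n=(L-E_n+\ii)^{-1}r_n\to0$ in $\cH_+$. By \eqref{stat} with $\varphi=\theta x$, also $\hN^{1/2}s_n\to0$. Replacing $\psi_n$ by $\psi_n-s_n$ replaces $r_n$ by $\ii s_n$. So we may assume \eqref{seq} together with
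\begin{equation}\label{seq2}
\begin{gathered}
\|\hN^{1/2}r_n\|_+\to0,\qquad\|\psi_n\|_+^2+\|Y_n\|^2\to1,\\
\iota_0^*\psi_n\to0,\qquad\limsup\im\ip{\psi_n}{\phi_n}\le0 .
\end{gathered}
\end{equation}
Again by \eqref{stat}, $\|\hN^{1/2}\psi_n\|_+$ is bounded.

\medskip
\emph{Step 1: compactness in the reservoir variables.} Let $\fh_\pm$ be the one-particle space with norm $\|\e^{\mp\theta x}h\|$ and $\cF_\pm$ its Fock space. Applying ${\bf a}$ to \eqref{seq} gives
$$
(u+L-E_n){\bf a}\psi_n=b_n:={\bf a}\phi_n+{\bf a}r_n-f_0\otimes Q_l\psi_n+f_{\beta/2}\otimes Q_r\psi_n
$$
in $\fh_+\otimes\cH_+$. The operator $\e^{\ii tu}$ has norm $\e^{-\theta t}$ on $\fh_+$. So Proposition \ref{propS} allows us to solve this equation:
$$
{\bf a}\psi_n=-\ii\int_0^\infty\big(\e^{\ii tu}\otimes\e^{\ii t(L-E_n)}\big)b_n\,\dd t .
$$
Duhamel's formula gives
$$
[a(h),W]=-\int_0^{\beta/2}\ip{h}{f_s}\,WW(s)^{-1}Q_rW(s)\,\dd s .
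$$
Hence ${\bf a}\phi_n=f_0\otimes\iota_0Y_n+\int_0^{\beta/2}f_s\otimes\zeta_n(s)\,\dd s$, with $\zeta_n(s)$ uniformly bounded in $\cH_+$.

Let $p_k$ project onto the first $k$ vectors of a fixed orthonormal basis of $\fh_+$. We obtain
$$
\limsup_n\|\dd\Gamma(1-p_k)^{1/2}\psi_n\|_+\le C\int_0^\infty\sup_{0\le s\le\beta/2}\|(1-p_k)\e^{\ii tu}f_s\|_{\fh_+}\dd t .
$$
The $f_s$ form a compact set, so the right side tends to zero as $k\to\infty$, by dominated convergence. The projections $\pi_k=\Gamma(p_k){\bf 1}(\hN\le k)$ on $\cF_+$ have finite rank, and $1-\pi_k\le\dd\Gamma(1-p_k)+\hN/k$. Therefore
\begin{equation}\label{tight}
\lim_k\limsup_n\|(1-\pi_k)\psi_n\|_+=0 .
\end{equation}

\emph{Step 2: the limiting system.} We take limits along a free ultrafilter. Let $\cK_\infty$ be the Hilbert space of bounded sequences $Z_n\in\cK_n$ modulo null sequences, with the limit of the trace scalar products. The operators $H_l,Q_l,H_r,Q_r$ act on it termwise, and Sections \ref{s:weights} and \ref{s:rad} apply.

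Call a bounded sequence in $\cK_n\otimes\cF_\pm$ \emph{tight} if it can be approximated arbitrarily well, in the $\limsup$ of the norms, by finite sums $\sum_jZ_{n,j}\otimes\zeta_j$ with bounded $Z_{n,j}$ and fixed $\zeta_j$. A tight sequence defines a limit in $\cK_\infty\otimes\cF_\pm$. Norms and pairings of tight sequences converge to those of the limits, as is clear for finite sums.

By \eqref{tight}, $\psi_n$ is tight. Call its limit $\psi$. Let $Z_n$ be bounded and let $\zeta\in\cF$ be a test vector. Then $L(Z_n\otimes\zeta)$ is a finite sum of the above form. The sequence $W(Z_n\otimes\zeta)$ is tight for both signs: truncate the Dyson series and replace its integrals by Riemann sums. The limits of these two sequences are the same expressions formed in the limiting system. In particular, $\phi_n$ has the limit $\phi=W(X\otimes\Omega_\rr+Y\otimes f_0)$, where $X$ and $Y$ are the classes of $X_n/w_n$ and $Y_n/w_n$. By \eqref{seq2},
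$$
(\psi,Y)\ne(0,0),\qquad\im\ip\psi\phi\le0,\qquad\ip{W(Z\otimes\Omega_\rr)}{\psi}=0\quad\mbox{for all }Z\in\cK_\infty .
$$

\emph{Step 3: the contradiction.} Pair \eqref{seq} with $Z_n\otimes\zeta$. If $|E_n|\to\infty$, then $Y=0$, and division by $E_n$ shows that $\psi=0$. This is impossible. So $E_n\to E\in\R$. The vectors $Z\otimes\zeta$ span a core for $L$ on $\cH_-$, and hence $(L-E)\psi=\phi$.

Proposition \ref{proprig} now applies. Under the second alternative of B, this is because the limiting system is uncoupled, and $J(E)>0$ unless $Y=0$. We obtain $\psi=W(Z\otimes\Omega_\rr)$ and $Y=\delta Z$. The orthogonality relation of Step 2 gives $\psi=0$. Then $Z=0$ and $Y=0$, a contradiction.\qed

\section{Two auxiliary lemmas}

The first lemma is a quantitative Gearhart--Pr\"uss theorem. The argument is that of Helffer and Sj\"ostrand \cite{HS}.

\begin{lem}\label{lemGP}
Let $\e^{\ii tB}$ be a strongly continuous semigroup on a Hilbert space. Suppose that $\|\e^{\ii tB}\|\le C_0$ for $t\ge0$ and $\|(B-E)^{-1}\|\le t_0$ for $E\in\R$. Then $\|\e^{\ii tB}\|\le C\e^{-ct/t_0}$, where $c,C$ depend only on $C_0$.
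\end{lem}

\noindent{\bf Proof.} Let $h(s)=\sin(\pi s/t)$ on $[0,t]$ and $h=0$ elsewhere. For $\psi\in{\rm Dom}(B)$, the function $y(s)=h(s)\e^{\ii sB}\psi$ satisfies $(\partial_s-\ii B)y=h'\e^{\ii sB}\psi$. By Plancherel's theorem, $\|y\|_2\le t_0C_0\|h'\|_2\|\psi\|$. On the other hand, $\|h\|_2\|\e^{\ii tB}\psi\|\le C_0\|y\|_2$. So $\|\e^{\ii tB}\|\le\pi C_0^2t_0/t$. Take $t=2\pi C_0^2t_0$ and iterate.\qed

\begin{lem}\label{lempoly}
Let $p_1,p_2$ be polynomials of degree $n$ with all zeros in the closed upper half-plane, and let $C_0^{-1}|p_2|\le|p_1|\le C_0|p_2|$ on $\R$. Their zeros $a_k$ and $b_k$ can be numbered so that $|a_k-b_k|^2\le C\,\im a_k\,\im b_k$, where $C$ depends only on $n$ and $C_0$.
\end{lem}

\noindent{\bf Proof.} The real zeros coincide, with multiplicity, and we cancel them. The claim is that the others can be paired at bounded hyperbolic distance. Suppose this fails along a sequence of pairs of polynomials. After passing to a subsequence, the degree is constant, and the hyperbolic distance of any two zeros either stays bounded or tends to infinity. This groups the zeros into clusters. It suffices to show that each cluster contains equally many $a$'s and $b$'s.

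Map the half-plane onto the unit disc, sending one point of the cluster to $0$. Then $p_1/p_2$ becomes $k_0\prod_k(z-a_k')/(z-b_k')$ with $|a_k'|,|b_k'|<1$. By the maximum principle its modulus lies in $[C_0^{-1},C_0]$ for $1\le|z|\le\infty$. Along a further subsequence, $k_0$ and all $a'_k,b'_k$ converge. The limiting function obeys the same bounds for $|z|>1$, so its zeros and poles on the unit circle cancel. Hence equally many $a_k'$ and $b_k'$ converge to points of the open disc. These are exactly the members of the cluster.\qed

\end{document}
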